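\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,noend,ruled,vlined]{algorithm2e}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem 1}

\newcommand{\ini}{\mathsf{s}}
\newcommand{\tar}{\mathsf{t}}
\newcommand{\diam}[1]{\mathsf{diam}(#1)}
\newcommand{\aux}{\mathcal{G}}
\newcommand{\RST}{\textup{\textsc{RST with Small Diameter}}}

\title{Reconfiguration of Spanning Trees with Small Diameter:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of transforming one spanning tree of a graph into another by edge flips while keeping the diameter at most a given bound. Bousquet, Ito, Kobayashi, Mizuta, Ouvrard, Suzuki, and Wasa proved that this problem is solvable in polynomial time. We give a short, self-contained proof of their theorem. It rests on two facts. First, the centers of two adjacent trees are close to two balls that cover the graph. Second, any two trees whose centers are close to such a pair of balls can be transformed into each other. The proof needs no perturbation of edge lengths and no case analysis on the position of an edge relative to a cycle. The resulting algorithm only compares distances, and runs in $O(nm^3)$ time on graphs with $n$ vertices and $m$ edges.
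\end{abstract}

\section{Introduction}

In a \emph{reconfiguration problem}, one has to move between two feasible solutions of a search problem by small changes, none of which may destroy feasibility. The complexity of such problems has been studied extensively since the work of Ito et al.~\cite{Ito11}; see the surveys~\cite{Heuvel13,Nishimura18}.

For the spanning trees of a graph $G$, the natural small change is an \emph{edge flip}, which deletes one edge and inserts another. Two spanning trees that differ by a flip are \emph{adjacent}, and a \emph{reconfiguration sequence} is a sequence of spanning trees, each adjacent to the next. By matroid basis exchange, such a sequence joins any two spanning trees~\cite{Ito11}. This fails under an upper bound on the diameter. For example, the spanning trees of $K_4$ with diameter two are its four stars, and no two of them are adjacent. Bousquet et al.~\cite{BIKMOSW22} introduced the following problem, where RST stands for \textsc{Reconfiguration of Spanning Trees}.

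\medskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\RST\\[2pt]
\textbf{Input:} A graph $G$, an integer $d\ge 1$, and spanning trees $T_\ini,T_\tar$ of $G$, each of diameter at most $d$.\\[2pt]
\textbf{Question:} Are $T_\ini$ and $T_\tar$ joined by a reconfiguration sequence that uses only trees of diameter at most $d$?
}}
\medskip

The underlying search problem is well understood. The point of a tree that minimizes the largest distance to a vertex is the midpoint of a longest path~\cite{Handler73}. A spanning tree of minimum diameter is obtained as a shortest path tree from a suitable point of the graph~\cite{HassinTamir95}. The effect of a single flip on the diameter has also been studied, with the aim of replacing a failed link in a network~\cite{ItalianoR98,NardelliPW01}.

Bousquet et al.~\cite{BIKMOSW22} studied four constraints on spanning trees, and their main technical theorem is that \RST{} is solvable in polynomial time. They reduce the problem to reachability between centers of trees. After perturbing the edge lengths lexicographically, they define ``good'' triplets, each consisting of two centers and a connected spanning subgraph with at most one cycle. They find a good triplet for two given centers by guessing up to four edges~\cite[Section~7]{BIKMOSW22}. They then show that good triplets suffice, by an induction whose main case splits into ten subcases~\cite[Section~8]{BIKMOSW22}. We are not aware of a different proof.

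\subsection*{Our Results}

We give a simpler proof of this theorem, with an explicit running time.

\begin{theorem}\label{thm:main}
\RST{} can be decided in $O(nm^3)$ time, where $n$ and $m$ are the numbers of vertices and edges of $G$. If the answer is yes, a reconfiguration sequence can be found in polynomial time.
\end{theorem}

\noindent
The proof describes a flip by two balls instead of a subgraph. Two adjacent trees share a forest with two components. Enclosing each component in a ball gives two balls that cover all the vertices. The centers of both trees lie in the set of points close to both balls, which we call a \emph{lens} (Lemma~\ref{lem:flip}). The main step is a converse: trees whose centers lie in a common lens can be transformed into each other (Theorem~\ref{thm:lens}). To prove it, we take a counterexample whose balls are as large as possible. The two centers then lie on two internally disjoint shortest paths between the centers of the balls, and a single flip suffices. All lenses can be listed directly from the distances in $G$.

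Several ingredients are due to~\cite{BIKMOSW22}, and we prove them again for completeness. They are the use of an auxiliary graph on centers, the fact that trees with a common center can be transformed into each other (Lemma~\ref{lem:common}), and the use of two breadth-first search trees of a subgraph with one cycle. The induction in~\cite{BIKMOSW22} also passes through intermediate centers, and a function of the form~\eqref{eq:h} appears there for distances inside such a subgraph. What is new here is the characterization by distances in $G$ alone, together with its extremal proof. These replace Sections~7 and~8 of~\cite{BIKMOSW22}. They also give a faster algorithm, since that of~\cite{BIKMOSW22} tries $O(m^4)$ guesses for each of $O(m^2)$ pairs of centers.

\subsection*{Organization}

Section~\ref{sec:prelim} collects notation and elementary facts. Section~\ref{sec:small} gives the algorithm and proves Theorem~\ref{thm:main}, leaving the main step and the construction of a sequence to Section~\ref{sec:lens}. Section~\ref{sec:conclusion} closes with some remarks.

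\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a simple connected graph with $n\ge 2$ vertices. Every spanning tree has diameter at most $n-1$, so we may assume that $d\le n-1$. For a tree $T$, the diameter $\diam{T}$ is the number of edges of a longest path. For spanning trees $T$ and $T'$, we write $T\leftrightarrow T'$ if they are equal or adjacent. We call $T$ \emph{reconfigurable} to $T'$ if they are joined by a reconfiguration sequence of trees of diameter at most $d$.

For a subgraph $H$ of $G$, let $\hat H$ be obtained by subdividing every edge of $H$ at its midpoint. The vertices of $\hat H$ are the \emph{points} of $H$. Let $\ell_H(x,y)$ be the distance between points $x$ and $y$ in $\hat H$, and let $\ell:=\ell_G$. Thus \emph{an edge of $G$ has length two}, and all distances are integers. Paths and walks between points are taken in the subdivided graph.

The graph $\hat G$ is bipartite, with $V$ on one side and the midpoints on the other. Let $X$ be the side $V$ if $d$ is even, and the side of the midpoints if $d$ is odd. A \emph{center} of a spanning tree $T$ is a point $r\in X$ of $T$ such that
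\[
  \ell_T(r,v)\le d \qquad\text{for all } v\in V .
\]
A tree may have several centers.

Let $r$ be a point of a connected spanning subgraph $H$. Breadth-first search gives a spanning tree $S\subseteq H$ that contains $r$ and satisfies $\ell_S(r,v)=\ell_H(r,v)$ for all $v\in V$. (If $r$ is the midpoint of an edge, keep that edge and search from both of its ends.) We call $S$ a \emph{BFS tree of $H$ from $r$}.

The first two lemmas are classical; see~\cite{Handler73,HassinTamir95}.

\begin{lemma}\label{lem:midpoint}
Let $A$ be a subtree of a spanning tree $T$, and let $a$ be the midpoint of a longest path of $A$. Then every point $x$ of $T$ satisfies
\[
  \max_{v\in V(A)}\ell_T(x,v)=\ell_T(x,a)+\diam{A}.
\]
\end{lemma}

\begin{proof}
Each half of the longest path has length $\diam{A}$ in $\hat T$, and at least one half meets the $x$-$a$ path of $\hat T$ only in $a$. The far end of that half proves ``$\ge$''. For $x\in V(A)$ the left-hand side is at most $2\,\diam{A}$, so every vertex of $A$ is within distance $\diam{A}$ of $a$. The triangle inequality now gives ``$\le$''.
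\end{proof}

\begin{lemma}\label{lem:center}
A spanning tree $T$ has a center if and only if $\diam{T}\le d$.
\end{lemma}

\begin{proof}
If $T$ has a center, then $\ell_T(u,v)\le 2d$ for all $u,v\in V$, so $\diam{T}\le d$. Conversely, suppose that $\diam{T}\le d$, and let $a$ be the midpoint of a longest path of $T$. By Lemma~\ref{lem:midpoint}, $\ell_T(a,v)\le\diam{T}$ for all $v\in V$. If $a\in X$, then $a$ is a center. Otherwise $\diam{T}$ and $d$ have different parities. Then $\diam{T}\le d-1$, and any neighbor of $a$ in $\hat T$ is a center.
\end{proof}

The next lemma extends a subgraph by attaching leaves.

\begin{lemma}\label{lem:attach}
Let $H$ be a connected subgraph of $G$ and let $h\colon V\to\mathbb{Z}$. For each $v\in V\setminus V(H)$, let $p(v)$ be a neighbor of $v$ in $G$ with $h(p(v))\le h(v)-2$. Adding all these vertices $v$ and edges $vp(v)$ to $H$ gives a connected spanning subgraph $Q$ with the same cycles as $H$. Moreover, if a point $r$ of $H$ satisfies $\ell_H(r,v)\le h(v)$ for all $v\in V(H)$, then $\ell_Q(r,v)\le h(v)$ for all $v\in V$.
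\end{lemma}

\begin{proof}
Add the vertices in nondecreasing order of $h$. Each $v$ is attached as a leaf to $p(v)$, which is already present. By induction, $\ell_Q(r,v)\le h(p(v))+2\le h(v)$.
\end{proof}

\section{Small Diameter (Proof of Theorem~\ref{thm:main})}\label{sec:small}

We recall the statement to be proved.

\begin{mainagain}
\RST{} can be decided in $O(nm^3)$ time. If the answer is yes, a reconfiguration sequence can be found in polynomial time.
\end{mainagain}

Section~\ref{sec:common} shows that only the centers of the trees matter. Section~\ref{sec:algorithm} describes how the centers can move.

\subsection{Trees with a Common Center}\label{sec:common}

\begin{lemma}[cf.~{\cite[Section~6.2]{BIKMOSW22}}]\label{lem:common}
Two spanning trees with a common center are reconfigurable to each other, by a sequence that can be found in polynomial time.
\end{lemma}

\begin{proof}
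Let $r$ be the common center, and fix a BFS tree $S$ of $G$ from $r$. It is enough to transform any spanning tree $T$ with center $r$ into $S$. Let $H$ be the vertex $r$, or the edge with midpoint $r$, and root both $S$ and $T$ at $H$. List the vertices outside $H$ as $v_1,\dots,v_k$ in nondecreasing order of $\ell(r,\cdot)$. For $0\le i\le k$, let $T_i$ consist of $H$, the edges from $v_1,\dots,v_i$ to their parents in $S$, and the edges from $v_{i+1},\dots,v_k$ to their parents in $T$.

Fix $i$. Put $h(v):=\ell_T(r,v)$ for $v\in\{v_{i+1},\dots,v_k\}$ and $h(v):=\ell(r,v)$ for the other vertices. Then $h(v)\le \ell_T(r,v)\le d$ for all $v\in V$. For $j\le i$, the parent $u$ of $v_j$ in $S$ lies in $H$ or precedes $v_j$, so $h(u)=h(v_j)-2$. For $j>i$, the parent $u$ of $v_j$ in $T$ satisfies $h(u)\le\ell_T(r,u)=h(v_j)-2$. By Lemma~\ref{lem:attach}, $T_i$ is a spanning tree with center $r$. Hence $T=T_0\leftrightarrow T_1\leftrightarrow\dots\leftrightarrow T_k=S$ gives the required sequence.
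\end{proof}

\subsection{Algorithm Using Lenses}\label{sec:algorithm}

Let $a$ and $b$ be points of $G$, possibly equal, and let $\alpha,\beta\in\{0,1,\dots,d\}$. We call $(a,\alpha,b,\beta)$ a \emph{cover} if
\begin{equation}\label{eq:h}
  h(v):=\min\{\alpha+\ell(a,v),\ \beta+\ell(b,v)\}\le d
  \qquad\text{for all } v\in V.
\end{equation}
In other words, the ball of radius $d-\alpha$ around $a$ and the ball of radius $d-\beta$ around $b$ together contain $V$. The \emph{lens} of the cover is
\[
  \{\,r\in X \mid \ell(a,r)\le\alpha \text{ and } \ell(b,r)\le\beta\,\}.
\]
By a lens we always mean the lens of some cover.

\begin{lemma}\label{lem:flip}
Let $T$ and $T'$ be spanning trees with centers $r$ and $r'$, respectively. If $T\leftrightarrow T'$, then some lens contains both $r$ and $r'$.
\end{lemma}

\begin{proof}
The trees $T$ and $T'$ contain a common spanning forest with two components $A$ and $B$. Let $a$ and $b$ be the midpoints of longest paths of $A$ and $B$, and put $\alpha:=d-\diam{A}$ and $\beta:=d-\diam{B}$. We apply Lemma~\ref{lem:midpoint} to $A\subseteq T$. With $x=a$, it gives $\alpha+\ell(a,v)\le d$ for all $v\in V(A)$. With $x=r$, it gives $\ell(a,r)\le\ell_T(a,r)\le\alpha$. The same holds for $B$, $b$, and $\beta$. Hence $(a,\alpha,b,\beta)$ is a cover whose lens contains $r$. The same argument in $T'$ shows that this lens contains $r'$.
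\end{proof}

The main step is the following converse, which we prove in Section~\ref{sec:lens}.

\begin{theorem}\label{thm:lens}
Let $T$ and $T'$ be spanning trees with centers $r$ and $r'$, respectively. If some lens contains both $r$ and $r'$, then $T$ is reconfigurable to $T'$.
\end{theorem}

Note that every point $r$ of a lens is a center of some spanning tree. Indeed, $\ell(r,v)\le h(v)\le d$ for all $v\in V$, so $r$ is a center of any BFS tree of $G$ from $r$. Let $\aux$ be the auxiliary graph on $X$ in which two distinct points are adjacent if they lie in a common lens.

\begin{proposition}\label{prop:char}
Let $r_\ini$ and $r_\tar$ be any centers of $T_\ini$ and $T_\tar$, respectively. Then $T_\ini$ is reconfigurable to $T_\tar$ if and only if $\aux$ has an $r_\ini$-$r_\tar$ path.
\end{proposition}

\begin{proof}
Suppose that $T_\ini=T_0\leftrightarrow\dots\leftrightarrow T_k=T_\tar$, where $k\ge1$ and all the trees have diameter at most $d$. By Lemma~\ref{lem:center}, we can choose a center of each tree, starting with $r_\ini$ and ending with $r_\tar$. By Lemma~\ref{lem:flip}, consecutive centers are equal or adjacent in $\aux$.

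Conversely, take an $r_\ini$-$r_\tar$ path in $\aux$, and for each of its points choose a spanning tree with that center. Consecutive trees are reconfigurable to each other by Theorem~\ref{thm:lens}. By Lemma~\ref{lem:common}, the first tree is reconfigurable to $T_\ini$ and the last to $T_\tar$.
\end{proof}

\begin{algorithm}[t]
\KwIn{A graph $G$, a bound $d\le n-1$, and spanning trees $T_\ini,T_\tar$ of diameter at most $d$.}
\KwOut{Whether $T_\ini$ is reconfigurable to $T_\tar$.}
Compute all distances in $\hat G$, a center $r_\ini$ of $T_\ini$, and a center $r_\tar$ of $T_\tar$\;
Start with the graph on $X$ that has no edges\;
\For{all points $a,b$ of $G$ and all $\alpha\in\{0,\dots,d\}$}{
  $\beta:=d-\max\bigl(\{0\}\cup\{\ell(b,v)\mid v\in V,\ \alpha+\ell(a,v)>d\}\bigr)$\;
  $L:=\{r\in X\mid \ell(a,r)\le\alpha,\ \ell(b,r)\le\beta\}$\;
  \lIf{$L\neq\emptyset$}{join one point of $L$ to all the other points of $L$}
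}
\Return{\textup{\textsf{YES} if $r_\ini$ and $r_\tar$ are connected, and \textsf{NO} otherwise}}\;
\caption{Algorithm for \RST}\label{alg:main}
\end{algorithm}

Algorithm~\ref{alg:main} tests the condition of Proposition~\ref{prop:char}. For fixed $a$, $\alpha$, and $b$, the lens grows with $\beta$, so only the largest $\beta$ that gives a cover is needed. This is the value computed by the algorithm; if it is negative, there is no such cover and $L=\emptyset$. The constructed graph therefore has the same connected components as $\aux$. There are $n+m=O(m)$ points, so the loop has $O(nm^2)$ iterations, each taking $O(m)$ time. With an adjacency matrix, the remaining steps take $O(m^2)$ time. This proves the first part of Theorem~\ref{thm:main}. The second part is proved at the end of the next section.

\section{Proof of Theorem~\ref{thm:lens}}\label{sec:lens}

Write $r\sim r'$ if a spanning tree with center $r$ is reconfigurable to a spanning tree with center $r'$. By Lemma~\ref{lem:common}, the choice of the trees does not matter, and $\sim$ is an equivalence relation on the points that are centers of spanning trees. We have to show that all points of a lens are equivalent.

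\begin{proof}[Proof of Theorem~\ref{thm:lens}]
Suppose not. Among the covers whose lens contains two inequivalent points, choose $(a,\alpha,b,\beta)$ with $\alpha+\beta$ minimum. Let $L$ be its lens, and let $h$ be as in~\eqref{eq:h}. For inequivalent $x,y\in L$, there are no point $z$ and integer $i\ge1$ such that
\begin{equation}\label{eq:move}
  \ell(a,z)\le i,\qquad \ell(z,x)\le\alpha-i,\qquad \ell(z,y)\le\alpha-i .
\end{equation}
Otherwise $\alpha-i+\ell(z,v)\le\alpha+\ell(a,v)$ for all $v\in V$, so $(z,\alpha-i,b,\beta)$ would be a cover whose lens contains $x$ and $y$, against minimality. The same holds with the roles of $(a,\alpha)$ and $(b,\beta)$ exchanged.

\medskip
\noindent\textbf{Step 1: Every point of $L$ is at distance exactly $\alpha$ from $a$ and exactly $\beta$ from $b$.}
Since $L$ meets at least two equivalence classes, each of its points belongs to an inequivalent pair $x,y\in L$. Name the pair so that $\ell(a,x)\le\ell(a,y)$. Then $\ell(a,y)=\alpha$, as otherwise~\eqref{eq:move} holds with $z=a$ and $i=1$. If $\ell(a,x)<\alpha$, then $\ell(a,x)\le\alpha-2$, because $x$ and $y$ are on the same side of $\hat G$. But then~\eqref{eq:move} holds with $i=1$ and with $z$ the neighbor of $a$ on a shortest $a$-$y$ path. Hence $\ell(a,x)=\alpha$ as well. The argument for $b$ is symmetric.

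\medskip
From now on, fix inequivalent points $r,r'\in L$.

\medskip
\noindent\textbf{Step 2: $\ell(a,b)=\alpha+\beta$.}
By Step~1, some $a$-$b$ walk through $r$ has length $\alpha+\beta$. So if the claim fails, then $\alpha+\beta-\ell(a,b)$ is positive and even. By symmetry, assume that $\alpha\ge\beta$.

Suppose that $\alpha\ge2$. Form an $a$-$b$ walk of length $\alpha+\beta$ by going back and forth along an edge of $\hat G$ at $a$, at least once, and then following a shortest path to $b$. The point $x$ reached after $\alpha$ steps is on the same side of $\hat G$ as $r$, so $x\in X$. It satisfies $\ell(a,x)\le\alpha-2$ and $\ell(b,x)\le\beta$, which contradicts Step~1.

Hence $\alpha=\beta=1$ and $a=b$, and both $r$ and $r'$ are neighbors of $a$ in $\hat G$. If $S$ is a BFS tree of $G$ from $a$, then $\hat S$ contains every edge of $\hat G$ at $a$. Since $1+\ell(a,v)=h(v)\le d$ for all $v\in V$, both $r$ and $r'$ are centers of $S$. This contradicts $r\not\sim r'$.

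\medskip
By Steps~1 and~2, a shortest $a$-$r$ path followed by a shortest $r$-$b$ path is a shortest $a$-$b$ path. Call it $P$, and define $P'$ through $r'$ in the same way.

\medskip
\noindent\textbf{Step 3: $P\cup P'=\hat C$ for a cycle $C$ of $G$.}
The paths are distinct, since they reach the distinct points $r$ and $r'$ after $\alpha$ steps. Suppose that they share a point $z\notin\{a,b\}$. Since $\ell(a,z)+\ell(z,b)=\alpha+\beta$, we may assume by symmetry that $i:=\ell(a,z)\le\alpha$. Both paths reach $z$ after $i$ steps, so $\ell(z,r)=\ell(z,r')=\alpha-i$. Thus~\eqref{eq:move} holds for $r$ and $r'$, which is impossible. Therefore $P\cup P'$ is a cycle of $\hat G$, that is, the subdivision of a cycle $C$ of $G$ (Figure~\ref{fig:cycle}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[pt/.style={circle,fill=black,inner sep=1.6pt}]
  \node[pt,label=left:{$a$}] (a) at (0,0) {};
  \node[pt,label=right:{$b$}] (b) at (6,0) {};
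  \node[pt,label=above:{$r$}] (r) at (2,1) {};
  \node[pt,label=below:{$r'$}] (q) at (2,-1) {};
  \draw[very thick] (a) -- node[above left] {$\alpha$} (r);
  \draw[very thick] (r) -- node[above] {$\beta$} (b);
  \draw[very thick] (a) -- node[below left] {$\alpha$} (q);
  \draw[very thick] (q) -- node[below] {$\beta$} (b);
  \draw (a) -- (-0.6,0.7) -- (-1.3,0.8);
  \draw (-0.6,0.7) -- (-0.6,1.3);
  \draw (5,0.25) -- (5.6,0.9) -- (6.4,1.0);
  \draw (5.6,0.9) -- (5.7,1.5);
  \draw (b) -- (6.5,-0.8) -- (7.2,-0.9);
  \node at (2.5,0) {$C$};
\end{tikzpicture}
\caption{The subgraph $Q$. Its cycle $C$ (thick) is formed by two shortest $a$-$b$ paths.}
\label{fig:cycle}
\end{figure}

\medskip
\noindent\textbf{Step 4: One flip moves the center from $r$ to $r'$.}
Every $v\in V(C)$ lies on one of the shortest paths $P$ and $P'$, so $\ell_C(a,v)=\ell(a,v)$ and $\ell_C(b,v)=\ell(b,v)$. Walking along $C$ through $a$ or through $b$, we obtain
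\[
  \ell_C(r,v)\le h(v)\quad\text{and}\quad \ell_C(r',v)\le h(v)
  \qquad\text{for all } v\in V(C).
\]
For $v\in V\setminus V(C)$, take a shortest path from $v$ to whichever of $a$ and $b$ attains the minimum in~\eqref{eq:h}. This path has length at least two, because $a$ and $b$ are points of $C$. After two steps it reaches a neighbor $p(v)$ of $v$ in $G$ with $h(p(v))\le h(v)-2$.

Lemma~\ref{lem:attach} now extends $C$ to a connected spanning subgraph $Q$ with exactly one cycle, in which every $v\in V$ is within distance $h(v)\le d$ of both $r$ and $r'$. Let $S$ and $S'$ be BFS trees of $Q$ from $r$ and $r'$. They have centers $r$ and $r'$, respectively. Each omits exactly one edge of $Q$, so $S\leftrightarrow S'$. Hence $r\sim r'$, a contradiction.
\end{proof}

\noindent\textbf{Finding a sequence.}
It remains to prove the second part of Theorem~\ref{thm:main}. For all $r,r'\in X$ and all points $a,b$, put $\alpha:=\ell(a,r)$ and $\beta:=\ell(b,r)$. Attempt to construct the tree of Step~2 and the two trees of Step~4, choosing shortest paths arbitrarily. If either attempt gives spanning trees $S\leftrightarrow S'$ (possibly equal) with centers $r$ and $r'$, then record the pair $\{r,r'\}$ together with these trees. This takes polynomial time.

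The proof above works for any choice of shortest paths, and all it uses about $\sim$ is that it is an equivalence relation containing the recorded pairs. So it also applies to the relation of being joined by a chain of recorded pairs, and any two points of a lens are joined by such a chain. By Proposition~\ref{prop:char}, a yes-instance therefore has a chain from $r_\ini$ to $r_\tar$, and graph search finds one with fewer than $|X|$ pairs. Each pair contributes at most one flip, and Lemma~\ref{lem:common} supplies the sequences between trees with a common center. This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that reconfigurability under an upper bound on the diameter is determined by the covers of the vertex set by two balls. Theorem~\ref{thm:lens} does not assert that two points of a lens are centers of adjacent trees, since its proof may pass through intermediate centers. Bousquet et al.~\cite{BIKMOSW22} left open whether one can test in polynomial time that two given points are centers of adjacent trees. Our proof, like theirs, avoids this test. We also make no attempt to minimize the number of flips.

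\end{document}
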